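\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathbf z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\II}{\mathord{I\!I}}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Spin{Spin}

\begin{document}

\title{Instantons and bilinear recurrences of elliptic Painlev\'e type}
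\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rains found that the elliptic Selberg integral satisfies a three-term
bilinear recurrence on the $E_8$ lattice when $t=q$, and a four-term one when
$t=q^2$ or $q^{1/2}$. The first is the elliptic Painlev\'e equation; he asked
for the geometric meaning of the second. We place both in a family of
$(k+2)$-term recurrences, and show that every instanton of charge $k$, for any
simple group, gives a solution. Conversely, for $k=2,3,4,5$ the general
solution depends on exactly $60/(6-k)$ constants, and comes from an instanton
with group $\SL_2$, $\SL_3$, $\Spin_8$, $E_8$ respectively. These recurrences
have the Laurent property and quadratic degree growth. In the one remaining
case, $k=6$, there are infinitely many constants. For $k=2$ we find all nowhere
vanishing solutions, relate them to the elliptic Painlev\'e equation, and
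identify the bundles that correspond to Selberg integrals.
\end{abstract}

\section{Introduction}

In \cite{Rec}, Rains considered the normalized elliptic Selberg integral
\begin{multline*}
\tilde\II^{(n)}_{t;p,q}=\prod_{0\le r<s\le7}\Gamma^+_{t,p,q}(tt_rt_s)\,
\frac{(p;p)^n(q;q)^n}{2^nn!}\\
\times\int\prod_{i<j}
\frac{\Gamma_{p,q}(tz_i^{\pm1}z_j^{\pm1})}{\Gamma_{p,q}(z_i^{\pm1}z_j^{\pm1})}
\prod_{i=1}^n
\frac{\prod_{r}\Gamma_{p,q}(t^{1/2}t_rz_i^{\pm1})}{\Gamma_{p,q}(z_i^{\pm2})}
\frac{dz_i}{2\pi\sqrt{-1}z_i},
\end{multline*}
where $\Gamma$ and $\Gamma^+$ are the elliptic Gamma function and its
three-base analogue. Let $\Lambda$ be the $E_8$ root lattice and
$\omega=(\frac12,\dots,\frac12)$. Balanced parameters $t_0,\dots,t_7$ amount
to a homomorphism $\phi:\Lambda\to\C^*$ with $\phi(\omega)=pq/t^{n+1}$. The
integral is thus a function $\tilde\II_{t;p,q}(\phi)$, taken to be $0$ when
$n<0$. For three values of $t$, Rains proved that it satisfies a recurrence of
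the following kind.

Fix $\chi\in\Hom(\Lambda,\C)$ and $\hbar\in\C$, and let $[x]$ be the odd theta
function defined below. A function $\tau:\Lambda\to\C$ satisfies
$(\mathrm H_k)$ if
\begin{equation*}
\sum_{r=0}^{k+1}\frac{\tau(u+v_r)\,\tau(u-v_r)}{\prod_{s\ne r}[x_r\pm x_s]}=0,
\qquad x_r=\chi(v_r)+\hbar\la u,v_r\ra,
\tag{$\mathrm H_k$}
\end{equation*}
for all $u\in\frac12\Lambda$ and all orthonormal vectors
$v_0,\dots,v_{k+1}\in u+\Lambda$. The range of interest is $k\le6$.

For $t=q,q^2,q^{1/2}$, put $Q=q,q^2,q$ respectively, write
$\phi=e^{2\pi i\chi}$ and $Q=e^{2\pi i\hbar}$, and set
\begin{equation}\label{eq:selberg}
\tau(v)=\tilde\II_{t;p,q}\bigl(\phi\,Q^{\la v,\cdot\ra}\bigr).
\end{equation}
Theorems 5.1, 5.3 and 5.4 of \cite{Rec} state that \eqref{eq:selberg}
satisfies $(\mathrm H_1)$ when $t=q$, and $(\mathrm H_2)$ in the other two
cases.

The system $(\mathrm H_1)$ is the bilinear form of Sakai's elliptic Painlev\'e
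equation \cite{Sakai,ORG,KMNOY,Noumi}. Its solutions correspond to points of
the surface $X$ obtained by blowing up nine points of $\P^2$, and $\Lambda$
indexes the exceptional curves $e(v)$ of $X$. Rains closed his paper by asking
what geometry lies behind $(\mathrm H_2)$, and how it is connected to the
Painlev\'e equation. Our answer is that points of $X$ should be replaced by
bundles on $X$.

We assume from now on that
\begin{equation}\label{eq:generic}
[\hbar]\ne0,\qquad [\chi(\alpha)+m\hbar]\ne0
\quad\text{for all roots $\alpha\in\Lambda$ and all $m\in\Z$}.
\end{equation}
The second condition says that the denominators in $(\mathrm H_k)$ are
nonzero. The recurrences are preserved by the $10$-dimensional torus $\T$ of
\emph{gauge transformations}
$\tau(v)\mapsto\exp(a+\la b,v\ra+c\la v,v\ra)\tau(v)$.

Let $G$ be a simple, simply connected complex group with dual Coxeter number
$h^\vee$. By an \emph{instanton of charge $k$} we mean a principal $G$-bundle
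$V$ on $\P^2$ which is trivial on some line and has $c_2(\ad V)=2h^\vee k$.

\begin{thm}\label{thm:direct}
Every instanton $V$ of charge $k$ gives a solution $\tau_V$ of
$(\mathrm H_k)$, such that $\tau_V(v)=0$ if and only if the pullback of $V$ to
$e(v)$ is nontrivial.
\end{thm}

Our main result is the converse.

\begin{thm}\label{thm:main}
Let $k=2,3,4,5$, and let $G_k=\SL_2,\SL_3,\Spin_8,E_8$ respectively. There is
an explicit set $S_k\subset\Lambda$ of $60/(6-k)$ points with the following
properties.
\begin{enumerate}
\item[(a)] Every function $S_k\to\C^*$ extends to a solution of
$(\mathrm H_k)$, in which $\tau(v)$ is a fixed nonzero Laurent polynomial in
the initial values, of degree $O(1+\la v,v\ra)$.
\item[(b)] Every nowhere vanishing solution is obtained in this way.
\item[(c)] For initial values in a dense Zariski open set, the solution is a
gauge transform of $\tau_V$ for a $G_k$-instanton $V$ of charge $k$.
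\end{enumerate}
For $k=6$, the nowhere vanishing solutions depend on infinitely many
parameters.
\end{thm}

Modulo gauge, the translations of $\Lambda$ therefore give birational dynamical
systems of zero algebraic entropy in dimensions $5$, $10$, $20$ and $50$, with
the same parameters as the elliptic Painlev\'e equation.

For Rains's recurrence we can say more. Its phase space is the $\P^5$ of conics
in the dual plane. A smooth conic is the curve of jumping lines of a stable
rank $2$ bundle, and a singular conic gives a product of two Painlev\'e tau
functions (Theorem \ref{thm:four}). The integrals with $t=q^2$, and those of
even dimension with $t=q^{1/2}$, come from extensions of line bundles on $X$
(Corollary \ref{cor:selberg}).

The closest earlier work is the treatment of $(\mathrm H_1)$ by Kajiwara,
Masuda, Noumi, Ohta and Yamada \cite{KMNOY}, from which we take the dictionary
between $\Lambda$ and $X$ and the idea of normalizing along the cubic. On a del
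Pezzo surface, the three-term relations are equations of the universal torsor.
Serganova and Skorobogatov \cite{SS1,SS2}, in their work on Batyrev's
conjecture, embedded the torsor and products of its points in cones over flag
varieties. Related birational actions appear in work of Pirio \cite{Pirio} on
the torus quotient of the spinor tenfold, of Usnich \cite{Usnich}, following
Kontsevich, on noncommutative Cremona transformations, and of Okounkov and
Rains \cite{OR} on sheaves on noncommutative planes. We know of no earlier
description of the general solution of $(\mathrm H_k)$ for any $k\ge2$.

In Section 2 we restate the recurrences on $X$ and show that the values on
$S_k$ determine a solution. Section 3 proves Theorem \ref{thm:direct}. In
Section 4 we show that instantons supply enough constants, by deforming bundles
that reduce to a maximal torus. Section 5 completes the proof of Theorem
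\ref{thm:main}, and Section 6 returns to the four-term recurrence and the
integrals.

\medskip\noindent{\bf Notation}

For $0<|p|<1$, let $\theta_p(z)=\prod_{j\ge0}(1-p^jz)(1-p^{j+1}/z)$ and
\[
[x]=e^{-\pi ix}\theta_p(e^{2\pi ix}),\qquad [x\pm y]=[x+y][x-y].
\]
Thus $[x\pm y]$ is the function $\psi_p(e^{2\pi ix},e^{2\pi iy})$ of
\cite{Rec}. The zeros of $[x]$ form a lattice, and $E$ is the quotient of $\C$
by this lattice. The functions $x\mapsto[x\pm c]$ span a two-dimensional space
of even theta functions. Hence there is a holomorphic map
$y:\C\to\C^2\setminus0$, inducing the quotient $E\to E/{\pm}=\P^1$, such that
$y(x)\wedge y(x')=[x\pm x']$.

\section{Rulings and initial values}

Let $L$ be the lattice with orthogonal basis $h,e_1,\dots,e_9$, where $h^2=1$
and $e_i^2=-1$. Put $\delta=3h-\sum e_i$ and $l_{ij}=h-e_i-e_j$. Identify
$\Lambda$ with $\{e_9,\delta\}^\perp$, so that $\la v,w\ra=-v\cdot w$. The
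classes with $e^2=-1$ and $e\cdot\delta=1$ are
\[
e(v)=e_9+v+\tfrac12\la v,v\ra\delta,\qquad v\in\Lambda,
\]
and $e(v)\cdot e(w)=\frac12\la v-w,v-w\ra-1$. We regard $\tau$ as a function
of these classes; then $\T=\Hom(L,\C^*)$. The \emph{roots} of $L$ are the
classes $\alpha+m\delta$ with $\alpha$ a root of $\Lambda$. The affine Weyl
group $W$ is generated by the reflection $s_0$ in $h-e_1-e_2-e_3$ and the
reflections $s_i$ in $e_i-e_{i+1}$, $1\le i\le8$.

Extend $\chi$ linearly to $L$ so that $\chi(\delta)=\hbar$. Embed $E$ in $\P^2$
so that collinear triples have sum $\chi(h)$, and let $X$ be the blow-up of the
points $P_i=\chi(e_i)\in E$. Then $\Pic X=L$, the curve $E$ has class
$\delta=-K_X$, and a class $D$ restricts to a divisor on $E$ with sum
$\chi(D)$.

By \eqref{eq:generic}, $X$ has no $(-2)$-curves. We use the following standard
consequences \cite{DO,Sakai}. The $e(v)$ are the classes of the exceptional
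curves. Every $W$-translate of the basis of $L$ comes from a blowing down to
$\P^2$. For $n\le8$ the blow-up $Y_n$ of $P_1,\dots,P_n$ is a del Pezzo
surface; we call its exceptional curves \emph{lines}. If $e\cdot e'=1$, then
$f=e+e'$ is the fibre class of a \emph{ruling} $\pi:X\to\P^1$, and $W$ is
transitive on rulings. A ruling of $X$ has eight reducible fibres, and a ruling
of $Y_n$ has $n-1$. In terms of $\Lambda$, the eight fibres are
$e(u+v_r)+e(u-v_r)$, where $\pm v_0,\dots,\pm v_7$ are the unit vectors of
$u+\Lambda$.

The restriction of $\pi$ to $E$ identifies pairs of points with sum $\chi(f)$.
We choose coordinates on $\P^1$ so that $\pi$ sends the point $x+\chi(f)/2$ to
$y(x)$. The fibre $e+e'$ then lies over $y(\chi(e-e')/2)$, and for the $r$th
fibre $\chi(e-e')/2=x_r$. Lagrange interpolation gives the following.

\begin{lem}\label{lem:form}
A function $\tau$ satisfies $(\mathrm H_k)$ if and only if for each ruling
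there is a binary form $F$ of degree $k$ such that
\[
\tau(e)\tau(e')=F\bigl(y(\chi(e-e')/2)\bigr)
\]
for all eight reducible fibres $e+e'$.
\end{lem}

Suppose a solution is known on $k+1$ reducible fibres of a ruling, and on one
component $e$ of a further fibre. If $\tau(e)\ne0$, the lemma determines it on
the other component. We call this a \emph{step dividing by $e$}.

Let $I_n$ consist of the lines of $Y_n$ together with $e_{n+1},\dots,e_9$. We
define $S_k=I_{k+2}$ for $0\le k\le4$, and
\[
S_5=I_7\cup\{d_8,d_9\},\qquad
d_8=\delta+e_7+e_9-e_8,\quad d_9=\delta+e_7+e_8-e_9.
\]
Since $Y_2,\dots,Y_7$ have $3,6,10,16,27,56$ lines, the sets $S_0,\dots,S_5$
have $10,12,15,20,30,60$ elements. That is, $|S_k|=60/(6-k)$.

\begin{lem}\label{lem:steps}
Let $0\le k\le5$ and $n=\min(k+2,6)$. For each $i$, every class of $s_iS_k$ is
reached from $S_k$ by steps dividing only by $e_{n+1},\dots,e_9$. Consequently,
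every exceptional class is reached from $S_k$ by finitely many steps.
\end{lem}

\begin{proof}
Let $e$ be a line of $Y_{k+3}$ with $e\cdot e_{k+3}=1$. The other $k+1$
reducible fibres of the ruling $e+e_{k+3}$ of $Y_{k+3}$ consist of lines of
$Y_{k+2}$. So $e$ is reached in one step dividing by $e_{k+3}$.

For $k\le4$ this covers all of $s_iS_k\setminus S_k$. Indeed, the only
generator that moves $S_k$ is $s_{k+2}$, together with $s_0$ when $k=0$. The new
classes lie with $e_{k+3}$ on a del Pezzo surface of degree at least $3$, where
two lines meet at most once.

The set $S_5$ is moved only by $s_6$ and $s_7$. The lines of $Y_7$ are $e_7$,
the lines of $Y_6$, the classes $f-e_7$ with $f$ a ruling of $Y_6$, and
$s_7d_8$. So the new classes of $s_7S_5$ are the $f-e_8$, which meet $e_8$
once.

The new classes of $s_6S_5$ are $s_6d_8$ and $s_6d_9$. Now $d_8+e_6$ and
$s_6d_8+e_7$ are two fibres of one ruling of $Y_8$. A component of one of its
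other five reducible fibres is disjoint from $d_8$, $e_7$ and $e_9$. It
therefore meets $e_8$ once, and has already been reached. Thus six fibres are
known, and we reach $s_6d_8$ by dividing by $e_7$. Applying $s_8$ gives the same
for $s_6d_9$.

The last assertion follows because the set of classes reached from $S_k$ is now
$W$-invariant.
\end{proof}

For $k=0$ the steps make sense in any abelian group, and $S_0$ is a basis of
$L$. This gives the following.

\begin{cor}\label{cor:linear}
Let $m$ be a function from exceptional classes to an abelian group, such that
$m(e)+m(e')$ is constant on the reducible fibres of each ruling. Then $m$
extends to a homomorphism on $L$.
\end{cor}

\section{Instanton tau functions}

We need two standard facts about $G$-bundles on $\P^1$; see
\cite{KNR,Faltings}.
\begin{enumerate}
\item[($\Theta1$)] Their moduli stack is smooth and irreducible, and the
nontrivial bundles form a prime divisor $\Theta$. The determinant of
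$R\Gamma(\ad V(-1))$ has divisor $2h^\vee\Theta$.
\item[($\Theta2$)] If $h^1(\ad V)=1$, then $\Theta$ is smooth at $V$, with
normal space $H^1(\ad V)$. We call such a bundle a \emph{simple jump}.
\end{enumerate}
For an $\SL_2$-bundle $\mathcal W$, a local equation of $\Theta$ is
$\det R\Gamma(\mathcal W(-1))$. The $G$-bundle induced from $\mathcal W$ through
a long root has adjoint bundle
$S^2\mathcal W\oplus\mathcal W^{2h^\vee-4}$ plus a trivial summand. So by
($\Theta1$) this induction pulls $\Theta$ back to $\Theta$.

Consider a family of $G$-bundles of charge $k$ on $X$, over a smooth irreducible
base $B$. If the general member is trivial on $e$, restriction to $e$ pulls
$\Theta$ back to a divisor $\Theta_e$ on $B$.

Let $\pi$ be a ruling, and suppose the general member is trivial on both
components of a fibre $e+e'$. Choose an exceptional curve $\sigma$ which is a
section of $\pi$. The perfect complex $R\pi_*(\ad V(-\sigma))$ on $\P^1\times B$
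commutes with base change. On the fibre $e+e'$, the sheaf $\ad V(-\sigma)$ is an
extension of $\ad V|_e(-1)$ and $\ad V|_{e'}(-1)$. The complex is therefore
generically acyclic, and its determinant defines an effective divisor $D_\pi$
with the following properties:
\begin{enumerate}
\item[(D1)] over the smooth fibres, $D_\pi$ is the pullback of $2h^\vee\Theta$;
\item[(D2)] over the fibre $e+e'$, it restricts to
$2h^\vee(\Theta_e+\Theta_{e'})$;
\item[(D3)] its degree along $\P^1$ is $2h^\vee k$.
\end{enumerate}
For (D3), the degree is minus the Euler characteristic of $\ad V(-\sigma)$,
which is $c_2(\ad V)$ by Riemann--Roch. The construction is local on
$\P^1\times B$, and applies equally to a blow-up of $X$ at a point on no
exceptional curve.

In view of Lemma \ref{lem:form}, it remains to normalize the equations of all
these divisors at once. We do so by shrinking the instanton to a point of $E$.

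Fix a point $o\in E$ on no exceptional curve, a lift $\zeta\in\C$ of $o$, and a
vector $\tilde o\in\C^3$ over $o$. Given an instanton $V$, choose a line
$\ell\not\ni o$ on which it is trivial, and coordinates with $\ell=\{z_0=0\}$
and $\tilde o=(1,0,0)$. Pull $V$ back under
\[
\bigl((z_0:z_1:z_2),s\bigr)\longmapsto(sz_0:z_1:z_2).
\]
This gives a bundle on $(X\times\A^1)\setminus\{(o,0)\}$ which is $V$ at $s=1$
and is trivial at $s=0$. So $\Theta_e$ is a divisor on $\A^1$ not containing
$0$. Let $M_e(s)$ be the polynomial with this divisor and $M_e(0)=1$, and define
\begin{equation}\label{eq:tau}
\tau_V(e)=[\chi(e)-\zeta]^k\,M_e(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:direct}]
The first factor in \eqref{eq:tau} is nonzero because $o\notin e$, so the zeros
of $\tau_V$ are as stated.

Fix a ruling with class $f$. The divisor $D_\pi$ is defined on $\P^1\times\A^1$
away from the point $(\pi(o),0)$, and does not meet $s=0$ there. Hence none of
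its components lies over a reducible fibre, and by (D1) it is divisible by
$2h^\vee$. By (D3), the closure of $D_\pi/2h^\vee$ has an equation $F(y,s)$ which
is a form of degree $k$ in $y$ and a polynomial in $s$.

The form $F(y,0)$ vanishes only at $\pi(o)=y(c)$, where $c=\chi(f)/2-\zeta$. We
may thus scale $F$ so that $F(y(x),0)=[c\pm x]^k$. For a reducible fibre with
$x=\chi(e-e')/2$, property (D2) now gives
\[
F(y(x),s)=[c\pm x]^kM_e(s)M_{e'}(s).
\]
Since $c+x=\chi(e)-\zeta$ and $c-x=\chi(e')-\zeta$, we get
$F(y(x),1)=\tau_V(e)\tau_V(e')$, and Lemma \ref{lem:form} applies.
\end{proof}

\begin{rem}
The scaling is the usual contraction of the Uhlenbeck space \cite{BFG}. If
$\tau_V$ vanishes nowhere, the forms $F(y,1)$ are determined up to scalars by
the bundle on $X$. By Corollary \ref{cor:linear}, the gauge class of $\tau_V$ is
then independent of $o$, of $\ell$ and of the blowing down.
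\end{rem}

For comparison we recall the Painlev\'e tau functions \cite{KMNOY}. Let $a_e$ be
the form of degree $e\cdot h$ which defines the image of $e$ in $\P^2$ (a
constant if $e=e_i$), scaled so that $a_e(\tilde o)=[\chi(e)-\zeta]$. The fibres
of a ruling are defined by forms $\Phi_y$ linear in $y$, and we may arrange that
$\Phi_{y(x)}(\tilde o)=[c\pm x]$. Then $a_ea_{e'}=\Phi_{y(x)}$ on each reducible
fibre. So for every $\z\in\C^3$, the function $\tau_\z(e)=a_e(\z)$ satisfies
$(\mathrm H_1)$.

\section{Instantons of small charge}

Let $X'$ be either $X$, or its blow-up at a point $P_{10}\ne o$ on no
exceptional curve. Let $V$ be a $G$-bundle of charge $k$ on $X'$ with
$H^2(\ad V)=0$. The stack of $G$-bundles is smooth at $V$. A smooth chart gives
a family $(V_b)$ over a smooth irreducible affine variety $B$, with $V_{b_0}=V$,
whose Kodaira--Spencer map is everywhere surjective. We call this a
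\emph{complete deformation} of $V$.

\begin{lem}\label{lem:family}
Suppose the general $V_b$ is trivial on both components of some reducible fibre
of $X$. Then:
\begin{enumerate}
\item[(i)] over a dense open set $B^\circ$, the $V_b$ are pulled back from
instantons trivial on a fixed line $\ell$;
\item[(ii)] each $\tau(e):b\mapsto\tau_{V_b}(e)$ is a nonzero regular function
on $B^\circ$;
\item[(iii)] after a gauge transformation with values in $\C(B)^*$, each
$\tau(e)$ is a local equation for $\Theta_e$ at $b_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a ruling $f$ good if the general $V_b$ is trivial on its general fibre. One
ruling is good by hypothesis. Let $f$ be good, and let $C\subset X'$ be a smooth
rational curve with $C\cdot f\le1$. Then $(K_{X'}+C)\cdot f<0$, so for general
$b$ we have $H^0(\ad V_b(K_{X'}+C))=0$. By Serre duality,
$H^1(\ad V_b)\to H^1(\ad V_b|_C)$ is surjective. Thus restriction to $C$ is a
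smooth map at $b$, and by ($\Theta1$) the general member is trivial on $C$.

It follows that every ruling $f'$ with $f\cdot f'=1$ is good. Now $W$ is
generated by $s_1$ and the stabilizer of $h-e_1$, and
$(h-e_1)\cdot(h-e_2)=1$. So all rulings are good. The general member is
therefore trivial on any given exceptional curve of $X$, on the curve over
$P_{10}$, and on a fixed general line. A bundle trivial on an exceptional curve
descends to its contraction, which gives (i). The construction of $M_e$ and $F$
can be carried out over $B^\circ$, which gives (ii).

For (iii), work over the local ring of $B$ at $b_0$. There $D_\pi$ has an
equation $\Phi$ which is a binary form. At the generic point of $B$ it has the
same zeros as $F(y,1)^{2h^\vee}$, so $\Phi=\varphi F(y,1)^{2h^\vee}$ with
$\varphi\in\C(B)^*$. By (D2),
\[
2h^\vee\bigl(\Theta_e+\Theta_{e'}-\dv\tau(e)-\dv\tau(e')\bigr)=\dv\varphi
\]
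for all eight reducible fibres. By Corollary \ref{cor:linear},
$e\mapsto\Theta_e-\dv\tau(e)$ extends to a homomorphism on $L$. Divisors on the
local ring are principal, so this homomorphism lifts to $\C(B)^*$.
\end{proof}

\begin{prop}\label{prop:indep}
For $2\le k\le5$ there is such a family of $G_k$-bundles for which $60/(6-k)$ of
the functions $(\kappa,b)\mapsto\kappa(e)\tau_{V_b}(e)$ on $\T\times B^\circ$
are algebraically independent.
\end{prop}

A gauge transformation with values in $\C(B)^*$ is a birational automorphism of
$\T\times B$. In the proof we may therefore use the normalization (iii).

\begin{proof}[Proof for $k\le4$]
We pull back from $Y=Y_{k+2}$ a bundle $V$ which reduces to the maximal torus.
The table gives the line bundles in its standard representation, and the lines
of $Y$ on which it is trivial.
\[
\begin{array}{c|l|l}
G&\text{line bundles}&\text{trivial on}\\ \hline
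\SL_2&\pm(h-e_1-e_2-e_3)&e_4,\ l_{14},\ l_{24},\ l_{34}\\
\SL_3&e_1-e_2,\ e_2-e_3,\ e_3-e_1&e_4,\ e_5,\ l_{45},\ 2h-\sum_{i\le5}e_i\\
\Spin_8&\pm(e_1-e_2),\ \pm(e_3-e_4),&l_{12},\ l_{34},\ l_{56}\\
&\pm(e_5-e_6),\ \pm(2h-\sum_{i\le6}e_i)&
\end{array}
\]
In the last case the four classes have even sum, so the bundle lifts to
$\Spin_8$.

Let $L_\alpha$ be the line bundle attached to a root $\alpha$ of $G$. Then
$L_\alpha\cdot K_Y=0$, and $L_\alpha^2=-8,-6,-4$ in the three cases. Thus
$c_2(\ad V)=-\sum_{\alpha>0}L_\alpha^2=8,18,48$, and the charge is $k$.
Inspection of the remaining $6$, $12$ or $24$ lines shows that $V$ has a simple
jump on each. They are partitioned into the sets
$J_\alpha=\{e:L_\alpha\cdot e=-2\}$, each consisting of $5-k$ disjoint lines.

The classes $K_Y-L_\alpha$ and $K_Y-L_\alpha+\sum_{e\in J_\alpha}e$ have
anticanonical degrees $k-7$ and $-2$, so they have no sections. By Serre
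duality, $H^2(\ad V)=0$ and the maps
\[
H^1(L_\alpha)\longrightarrow\bigoplus_{e\in J_\alpha}H^1(L_\alpha|_e)
=\bigoplus_{e\in J_\alpha}H^1(\ad V|_e)
\]
are surjective. By ($\Theta2$), the general member of a complete deformation is
trivial on all lines of $Y$, so Lemma \ref{lem:family} applies. Moreover the
functions $\tau(e)$, $e\in\bigcup J_\alpha$, vanish at $b_0$ and have linearly
independent differentials there.

The other elements of $S_k$ are those in the last column, together with
$e_{k+3},\dots,e_9$. They are linearly independent in $L$, and their tau
functions are nonzero at $b_0$. So the map $\T\times B\to\C^{S_k}$ is a
submersion at $(1,b_0)$.
\end{proof}

\begin{proof}[Proof for $k=5$]
Identify the character lattice of the maximal torus $T\subset E_8$ with
$\Lambda\subset\Pic X$. Let $U$ be the $T$-bundle whose line bundle for the
character $\alpha$ is $\cO(\alpha)$. Then
$\ad U=\cO^8\oplus\bigoplus_\alpha\cO(\alpha)$, summed over the roots. Each
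$\cO(\alpha)$ is acyclic, by Riemann--Roch on $Y_8$. Thus $H^2(\ad U)=0$, and
$c_2(\ad U)=240$, so $U$ has charge $4$.

The degree of $\cO(\alpha)$ on $e(v)$ is $-\la\alpha,v\ra$. Hence $U$ is trivial
on $e(0)$ and has a simple jump on $e(\alpha)$ for every root $\alpha$. We add
the fifth unit of charge at a point. Fix a root $\gamma$, and let
$\g=\bigoplus_{j=-2}^2\g_j$ be the grading by $\la\cdot,\gamma\ra$. The pieces
have dimensions $1,56,134,56,1$.

\smallskip\emph{The point.}
Let $e=e(2\gamma)$ and $D=K_X+e-\gamma$. Since $K_X-\gamma$ is acyclic, the
residue map identifies $H^0(D)$ with
$H^0(e,K_e(-\gamma))=H^0(\P^1,\cO(2))$. Let $\psi_0,\psi_1,\psi_2\in H^0(D)$
correspond to the three quadratic monomials, in order. We claim that
$\psi_0\psi_2-\psi_1^2\ne0$.

Otherwise $|D|$ maps $X$ to a conic. Then $D=2M+Z$, where $M$ is a pencil without
fixed components, $M\cdot e=1$, and $Z$ is effective. As $\delta$ is nef and
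$\delta\cdot D=1$, we have $\delta\cdot M=0$. The Hodge index theorem then gives
$M=\delta$. But $h^0(\delta)=1$ because $[\hbar]\ne0$, a contradiction.

Choose $P_{10}\ne o$ on no exceptional curve, and such that
$\psi_0\psi_2-\psi_1^2$ does not vanish there. Let $e_{10}\subset X'$ be its
exceptional curve.

\smallskip\emph{The bundles.}
Trivialize the $T$-bundle $U$ on an affine neighbourhood $N$ of $P_{10}$, in
which this point is cut out by coordinates $w_1,w_2$. On the preimage $N'$ of
$N$, take the bundle induced from $\cO(e_{10})$ by the coroot of $\gamma$; it is
trivialized off $e_{10}$. Glue it to $U|_{X'\setminus e_{10}}$ by a constant
$g\in G$. The resulting bundle $V_g$ satisfies
\[
\ad V_g|_{N'}=\bigoplus_j\Ad(g)\g_j\otimes\cO(je_{10}).
\]
In particular $V_1$ is the $T$-bundle with line bundles
$\alpha+\la\alpha,\gamma\ra e_{10}$. It has $c_2(\ad V_1)=240+60$, so its charge
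is $5$. A section of $\ad V_1\otimes K_{X'}$ extends across $P_{10}$ to a section
of $\ad U\otimes K_X$, so $H^2(\ad V_1)=0$. Let $B$ be a complete deformation of
$V_1$.

\smallskip\emph{A residue formula.}
Let $\mathsf x_\alpha$ be Chevalley root vectors. Put
$\xi=\Ad(g)\mathsf x_\gamma$, and let $\xi_\alpha$ be its root coordinates. The
group $H^1(N',\cO(je_{10}))$ vanishes for $j\le1$. For $j=2$ it is spanned by the
\v Cech class $1/w_1w_2$, and restricts isomorphically to $e_{10}$. So any
$\eta\in H^1(\ad V_g)$ restricts on $N\setminus P_{10}$ to $c(\eta)\xi/w_1w_2$,
where $c(\eta)\ne0$ exactly when $\eta|_{e_{10}}\ne0$.

Off $P_{10}$ we have $V_g=U$, so $\eta$ has components
$\eta_\alpha\in H^1(X\setminus P_{10},\cO(\alpha))$. Let $e$ be an exceptional
curve of $X$, and $\psi\in H^0(K_X+e-\alpha)$. The class
$\eta_\alpha\psi\in H^1(X\setminus P_{10},K_X(e))$ has a residue along $e$ and a
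residue at $P_{10}$, and their images in $H^2(X,K_X)=\C$ cancel. Hence
\begin{equation}\label{eq:residue}
\la\eta_\alpha|_e,\Res_e\psi\ra=\pm\,c(\eta)\,\xi_\alpha\,\psi(P_{10}).
\end{equation}

\smallskip\emph{Leading terms.}
Take $g=\exp(\nu+c\,\mathsf x_{-\gamma})$, with $\nu\in\g_{-1}$ and $c\in\C$
small. The family $V_g$ is induced by an analytic germ mapping to $(B,b_0)$.

Next, $\cO(\gamma+e_{10})$ is acyclic, so $H^1(\cO(\gamma+2e_{10}))$ is spanned
by a class $\eta^0$ with $c(\eta^0)=1$. The classes $u\eta^0$, $u\in\C$, define
deformations of $V_1$ whose structure group is generated by $T$ and the root
subgroup of $\gamma$. This family too is induced by a germ mapping to $(B,b_0)$.

Add the two germs in local coordinates on $B$. We obtain a family $V_{g,u}$ which
restricts to the first family at $u=0$ and to the second at $g=1$. Its
$u$-derivative at $u=0$ is a class $\eta(g)$, and $c(\eta(g))\ne0$ for $g$ near
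$1$.

For a root $\alpha$ we have $K_X+e(\alpha)-\alpha=e_9$. The section of this class
vanishes neither at $P_{10}$ nor on $e(\alpha)$. By \eqref{eq:residue} and
($\Theta2$), the equation of $\Theta_{e(\alpha)}$ pulls back to
\begin{equation}\label{eq:lead}
u\,\epsilon_\alpha(g)\,\xi_\alpha(g)+O(u^2),\qquad\epsilon_\alpha(1)\ne0.
\end{equation}
Here $\xi_\gamma=1$, and the $56$ functions $\xi_\alpha$ with
$\la\alpha,\gamma\ra=1$ are linear coordinates in $\nu$. For a root $\beta$ with
$\la\beta,\gamma\ra=-1$, we have
$\xi_\beta=(\text{cubic in }\nu)-c\,\nu_\beta$. Two orthogonal roots among the
$56$ give a reducible fibre, so Lemma \ref{lem:family} applies, and
\eqref{eq:lead} describes $\tau(\alpha)$.

On $e(2\gamma)$, the bundle $V_{1,u}$ is induced from the extension of $\cO(2)$
by $\cO(-2)$ with class $u\eta^0$. The equation of $\Theta$ is the determinant
of the connecting map $H^0(\cO(1))\to H^1(\cO(-3))$. By \eqref{eq:residue}, it
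equals $u^2(\psi_0\psi_2-\psi_1^2)(P_{10})$ up to a nonzero constant. So
$\tau(2\gamma)$ vanishes to some order $j\le2$ along $u=0$.

Finally, apply the gauge transformation $\lambda\mu^{\la v,v\ra/2}$. Take initial
terms, first by the order in $u$, and then by the weight for which $\nu$ has
weight $1$ and $c$ has weight $2$. At the points $0$, $\gamma$, the $56$ roots
$\alpha$, one root $\beta$, and $2\gamma$, the initial terms are nonzero
multiples of
\[
\lambda,\qquad\lambda\mu u,\qquad\lambda\mu u\,\xi_\alpha(\nu),\qquad
\lambda\mu u\,\xi_\beta(\nu,c),\qquad\lambda\mu^4u^j\,\rho(\nu,c),
\]
for some nonzero polynomial $\rho$. The first $59$ of these generate the field
$\C(\lambda,\mu u,\nu,c)$. The last is transcendental over this field, since
$j\ne4$. Functions with algebraically independent initial terms are
algebraically independent.
\end{proof}

\begin{rem}
The bundle $U$ is the tautological bundle of Friedman and Morgan \cite{FM}. The
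appearance of the minimal nilpotent orbit, through $\xi$, reflects the known
description of instantons of charge one \cite{Kronheimer}.
\end{rem}

\section{The general solution}

\begin{proof}[Proof of Theorem \ref{thm:main} for $k\le5$]
Let $R_e$ be the nonzero function $\kappa(e)\tau_{V_b}(e)$ on $\T\times B^\circ$,
and let $\mathcal K$ be the field generated by all the $R_e$. By Theorem
\ref{thm:direct} and Lemma \ref{lem:steps}, $\mathcal K$ is generated by the
$R_e$ with $e\in wS_k$, for any $w\in W$. By Proposition \ref{prop:indep}, each
of these generating sets is algebraically independent.

Put $n=\min(k+2,6)\ge4$. Let $A^w$ be the ring generated by the $R_e$,
$e\in wS_k$, and the inverses of the $R_{we_i}$, $i>n$. It is a localized
polynomial ring, and Lemma \ref{lem:steps} gives
\begin{equation}\label{eq:charts}
A^{ws_i}=A^w\quad(i\ne n),\qquad A^{ws_n}\subset A^w[1/R_{we_n}].
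\end{equation}
We prove that $R_e\in A^w$ for all $w$, by induction on
$\sum_{i>n}e\cdot we_i\ge-1$.

By changing the blowing down we may take $w=1$. Put $m_i=e\cdot e_i$. The first
relation in \eqref{eq:charts} allows us to assume that
\[
m_1\ge\dots\ge m_n,\qquad m_{n+1}\ge\dots\ge m_9,\qquad
e\cdot h\ge m_1+m_2+m_3 .
\]
By Noether's inequality, an exceptional class other than the $e_i$ has degree
less than the sum of its three largest multiplicities. So either $e$ is one of
the $e_i$, and there is nothing to prove, or $m_n\le m_{n-1}\le m_3<m_{n+1}$. In
the second case the inductive hypothesis applies to $s_n$ and to $s_{n-1}s_n$.
Then \eqref{eq:charts} gives
\[
R_e\in A^1[1/R_{e_n}]\cap A^1[1/R_{e_{n-1}}]=A^1 .
\]

Thus each $R_e$ is a Laurent polynomial in the initial values, and these
polynomials satisfy $(\mathrm H_k)$ identically. By gauge invariance, each
monomial of $R_e$ has total class $e$. The class $-K_{Y_n}$ has degree $1$, $2$
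or $3$ on the variables that are not inverted, and degree $0$ on the others. So
the total degree in the former is at most $-K_{Y_n}\cdot e$. The exponents of the
inverted variables are then fixed by the class. All of these are
$O(1+\la v,v\ra)$ for $e=e(v)$, which proves (a).

A nowhere vanishing solution agrees with the solution in (a) after every step,
which gives (b). The map $\T\times B^\circ\to\C^{S_k}$ is dominant, so its image
contains a dense open set, which gives (c).
\end{proof}

\begin{rem}
Intersecting two localizations is the standard device for proving Laurent
phenomena \cite{BFZ}. Here it becomes available once the instantons have shown
that the overdetermined system is consistent.
\end{rem}

For $k=6$ the coefficients of the recurrence can be scaled away. This is the idea
behind Batyrev's conjecture \cite{SS1}, and the scaling factor is a discrete form
of the $\Gamma^+$ factor in Rains's integral.

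\begin{proof}[Proof of Theorem \ref{thm:main} for $k=6$]
We show that the values of nowhere vanishing solutions have infinite
transcendence degree. For the facts on Kac--Moody groups used here, see
\cite{Kumar}.

Take $e_1+e_2+e_3-h$ and the $e_{i+1}-e_i$ as simple roots of affine $E_8$. Then
$e_9$ is the highest weight of the basic representation, and the exceptional
classes are its extremal weights. Let $b_{we_9}=\bar wb_{e_9}$, where $\bar w$ is
the standard lift of $w$ along a reduced word. For $g$ in the completed negative
unipotent group, let $\Delta_e(g)$ be the coefficient of $b_e$ in $gb_{e_9}$.

The weight spaces $e_i$ and $l_{1i}$, $2\le i\le9$, form the vector
representation of the Levi subalgebra $D_8$ attached to $f_0=h-e_1$. Its
invariant quadratic form has alternating signs in the basis $b_e$. This form
annihilates the Cartan square of the basic representation, which contains the
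square of every vector in the orbit of $b_{e_9}$.

Write any ruling as $f=wf_0$, with $w$ minimal in its coset. Then
$\bar wb_e=b_{we}$ for these sixteen weights, so
\begin{equation}\label{eq:plucker}
\sum_{i=2}^9(-1)^i\Delta_{we_i}\Delta_{wl_{1i}}=0.
\end{equation}

Now define a finite nonzero product over the positive roots of $L$:
\[
\Pi(e)=\prod_{r>0}[\chi(r)]^{\max(r\cdot e,0)} .
\]
On a fibre $e+e'$ of $f$, the Cauchy--Schwarz inequality gives
$|r\cdot(e-e')|\le2$. If $r\cdot f\ne0$, then $r\cdot e$ and $r\cdot e'$
therefore do not have opposite signs. The exponent of $[\chi(r)]$ in
$\Pi(e)\Pi(e')$ is then $\max(r\cdot f,0)$, which is independent of the fibre.

The positive roots orthogonal to $f$ are $w(e_j-e_i)$ and $w(e_i+e_j-f_0)$, for
$2\le i<j\le9$. With $x_i=\chi(we_i-f/2)$ we obtain
\[
\Pi(we_i)\Pi(wl_{1i})=C_f\,(-1)^i\prod_{j\ne i}[x_i\pm x_j],
\]
where $C_f$ does not depend on $i$. By \eqref{eq:plucker},
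$\tau(e)=\Pi(e)\Delta_e(g)$ satisfies $(\mathrm H_6)$.

Each $\Delta_e$ is a nonzero polynomial in finitely many coordinates of $g$, so a
very general $g$ gives a nowhere vanishing solution. Take an infinite increasing
chain of Schubert varieties. The extremal coordinate of each is nonzero on it,
and vanishes on the earlier ones. The algebra generated by the $\Delta_e$
therefore has an infinite chain of prime ideals, and so has infinite
transcendence degree.
\end{proof}

\section{Pfaffian recurrences}

We now take $k=2$. By a theorem of Barth \cite{Barth} (see also
\cite[II.4.3]{OSS}), the curve of jumping lines gives a bijection between stable
rank $2$ bundles on $\P^2$ with $c_1=0$, $c_2=2$ and smooth conics in the dual
plane.

Let $J_V$ be the equation of this conic, viewed as a quadratic function of a
linear form and scaled so that $J_V(z_0)=1$. For a line with coefficients
$(c_0,c_1,c_2)$, the polynomial $M(s)$ of Section 3 is
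$J_V(c_0,sc_1,sc_2)/c_0^2$. Thus $\tau=\tau_V$ and $J=J_V$ satisfy
\begin{equation}\label{eq:conic}
\tau(e_i)=a_{e_i}^2\quad(1\le i\le9),\qquad
\tau(l_{ij})=J(a_{l_{ij}})\quad(1\le i<j\le4).
\end{equation}
By Lemma \ref{lem:form}, a product $\tau_\z\tau_{\z'}$ also solves
$(\mathrm H_2)$. It satisfies \eqref{eq:conic} with $J(a)=a(\z)a(\z')$.

Conversely, let $\tau$ be any solution with all $\tau(e_i)\ne0$. We can impose
the first half of \eqref{eq:conic} by a gauge transformation. The second half
then determines a unique $J$: for instance, $a(P_3)a(P_4)$ vanishes on all six
lines except $l_{12}$. The remaining gauge freedom rescales $J$. Since
\eqref{eq:conic} lists the values on $S_2$, Lemma \ref{lem:steps} gives the
following.

\begin{thm}\label{thm:four}
Up to gauge, a nowhere vanishing solution of $(\mathrm H_2)$ is determined by its
conic $J$. If $J$ is smooth, the solution is $\tau_V$ for a unique stable rank
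$2$ bundle $V$ with $c_1=0$, $c_2=2$. If $J$ is singular, the solution is a
product $\tau_\z\tau_{\z'}$ of two elliptic Painlev\'e tau functions.
\end{thm}

The integrals vanish on a half-space, so they need a separate argument. For
$(\mathrm H_1)$, solutions of this shape were studied by Noumi \cite{Noumi}, and
our last step follows his recursion on levels.

\begin{thm}\label{thm:half}
Let $r$ be a root of $L$, and let $\tau$ be a solution of $(\mathrm H_2)$ such
that $\tau(e)\ne0$ if and only if $r\cdot e\ge0$. Choose the blowing down so that
$r=h-e_1-e_2-e_3$. Then $\tau$ is a gauge transform of $\tau_V$ for a stable
bundle $V$, whose pullback to $X$ is an extension
\begin{equation}\label{eq:ext}
0\to\cO(-r)\to V\to\cO(r)\to0 .
\end{equation}
\end{thm}

\begin{proof}
Call $r\cdot e$ the level of $e$. The $e_i$ have nonnegative level, so $J$ is
defined. It vanishes at $l_{12},l_{13},l_{23}$, and not at
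$l_{14},l_{24},l_{34}$. Hence
\[
J(a)=c_1a(P_2)a(P_3)+c_2a(P_1)a(P_3)+c_3a(P_1)a(P_2),\qquad c_1c_2c_3\ne0 .
\]
This conic is smooth; let $V$ be its bundle.

Serre's construction gives locally free extensions of $I_{\{P_1,P_2,P_3\}}(1)$ by
$\cO(-1)$, the Hulsbergen bundles of \cite{Barth}. They are stable with $c_2=2$,
and pull back to extensions \eqref{eq:ext}. They therefore jump on
$l_{12},l_{13},l_{23}$. The torus fixing $P_1,P_2,P_3$ is transitive on the
smooth conics through these three points of the dual plane, so $V$ is one of
these bundles. By \eqref{eq:ext}, $\tau_V$ vanishes at all negative levels.

After a gauge transformation, $\tau$ and $\tau_V$ agree on $S_2=I_4$. They then
agree on the set $C$ reached from $I_4$ by steps dividing only by classes of
nonnegative level. Steps dividing by $e_5$ reach $I_5\supset I_4$, so $C$ is also
the set reached from $I_5$.

The reflections in $e_1-e_2$, $e_2-e_3$, $e_4-e_5$ and $h-e_1-e_4-e_5$ preserve
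$I_5$, and $s_5,\dots,s_8$ preserve $I_4$. All eight fix $r$, so they preserve
$C$. They generate the affine Weyl group of type $E_7$ orthogonal to $r$. Each
level is a coset of the $E_7$ root lattice, so this group is transitive on it.
Thus $C$ contains levels $0$ and $1$.

Write $r=\alpha+m\delta$. Choose an orthonormal basis $v_0,\dots,v_7$ in one coset
of $\Lambda$ in $\frac12\Lambda$, with $\alpha=v_0+v_1$. If $v\in\Lambda$ has
level $n+1$, put $u=v+v_0$. Then $u+v_0$ has level $n-1$, and $u\pm v_s$ has
level $n$ for $s\ge2$. So $v=u-v_0$ is reached from levels $n$ and $n-1$ whenever
$n\ge1$. By induction, $C$ contains all nonnegative levels.
\end{proof}

\begin{cor}\label{cor:selberg}
Let $p,q$ be multiplicatively independent. Let $t=q^2$, or let $t=q^{1/2}$ with
$n$ even. For very general $\phi$ with $\phi(\omega)=pq/t^{n+1}$, the family of
elliptic Selberg integrals \eqref{eq:selberg} is, up to gauge, the tau function
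of a stable rank $2$ bundle of the form \eqref{eq:ext}.
\end{cor}

\begin{proof}
In both cases $\phi(\omega)$ is $p$ times an odd power of $Q^{1/2}$, so
\eqref{eq:generic} holds for very general $\phi$. Put $r=\omega+n\delta$ in the
first case and $r=\omega+\frac n2\delta$ in the second. The integral $\tau(v)$
has dimension $r\cdot e(v)$ or $2r\cdot e(v)$ respectively.

It is zero when this dimension is negative. Otherwise it is not identically zero
in $\phi$. Indeed, for $tt_6t_7=pq$ the integral without its prefactor reduces to
the elliptic Selberg evaluation \cite{xforms}, a product of elliptic Gamma
functions. So Theorem \ref{thm:half} applies.
\end{proof}

\begin{rem}
For $t=q^{1/2}$ and $n$ odd, the surface has a $(-2)$-curve and
\eqref{eq:generic} fails. We do not treat that case, or the further recurrence of
\cite[Theorem 5.5]{Rec}, which mixes the two parities.
\end{rem}

For $k=2,3,4$, the dimensions $5,10,20$ of our phase spaces agree with the
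expected dimension $2h^\vee k-\dim G_k$ of the moduli of instantons. For $E_8$
the expected dimension is $52$, while the tau functions depend on only $50$
parameters modulo gauge. It would be good to have a direct construction of the
deformations of an $E_8$-instanton of charge $5$ that leave its tau function
unchanged.

\end{document}
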